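\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\R{{\mathbb R}}
\def\sE{{\mathcal E}}
\def\sF{{\mathcal F}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\As{{\bf (A)}}

\begin{document}

\title[A short proof of HKE for blowing-up jump kernels]
{A short proof of heat kernel estimates for Markov processes with blowing-up jump kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

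\begin{abstract}
In this paper, we give a short and self-contained proof of a theorem of Cho, Kim, Song and
Vondra\v{c}ek: the sharp two-sided heat kernel estimates for symmetric pure jump processes on a
closed set $F\subset\R^d$ whose jump kernel blows up on a subset of $F$. The theorem is obtained
in full, including the joint continuity of the heat kernel.

The argument is analytic and works with the given Dirichlet form only. The upper bound comes from
one local $L^q$ energy estimate, with $q$ close to $1$, and the Riesz--Thorin theorem. The lower
bound, on and off the diagonal, comes from one differential inequality. Continuity is deduced from
the two bounds. No truncation, Meyer's construction or regularity theory is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Two-sided heat kernel estimates for symmetric Markov processes with jump kernels comparable to
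$|x-y|^{-d-\alpha}$ go back to \cite{BL02,CK03}. They have since grown into a general theory on
metric measure spaces; see \cite{CKW21,Mu26} and the references therein. The usual route to the
off-diagonal upper bound is to remove the long jumps, estimate the truncated heat kernel, and then
put the long jumps back; see, for instance, \cite{BGK09,KW23}. The last step is simple when long
jumps occur at a bounded rate.

This rate is unbounded for traces of stable processes and for the process behind the nonlocal
Neumann problem, whose jump kernels blow up at the boundary. Cho, Kim, Song and Vondra\v{c}ek
\cite{CKSV25} proved sharp estimates for a class of kernels modelled on these examples. Their proof
takes H\"older regularity and near-diagonal lower bounds from the stability theory of \cite{CK25},
and a Hardy inequality from \cite{DV14}. It then justifies Meyer's construction by Mosco
convergence and reaches the upper bound through two bootstrap arguments for truncated heat kernels.
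The result underlies the study of killed processes in \cite{CKSV26a,CKSV26b}, and we know of no
other proof of it. Our purpose is to give a direct proof that needs only textbook facts.

Let us describe the setting, which is that of \cite{CKSV25}.

\begin{defn}\label{d:fat}
Let $E\subset\R^d$ be non-empty.

(i) Given $\kappa\in(0,1)$ and $R_0\in(0,\diam(E)]$, we call $E$ \emph{$\kappa$-fat with
localization constant $R_0$} if $B(x,r)\cap E$ contains a ball of radius $\kappa r$ whenever
$x\in E$ and $0<r<R_0$.

(ii) The \emph{Assouad dimension} $\dim_{\rm A}(E)$ is the infimum of those $\lambda>0$ for which
there is $C>0$ such that, for all $x\in E$ and $0<s\le r<\diam(E)$, at most $C(r/s)^\lambda$ balls
of radius $s$ with centers in $E$ suffice to cover $B(x,r)\cap E$.
\end{defn}

{\it In all that follows, $d\ge1$, $\alpha\in(0,2)$, $F\subset\R^d$ is closed, and $\Sigma$ is a
non-empty Borel subset of $F$ such that $D:=F\setminus\Sigma$ is dense in $F$ and $\kappa$-fat
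with localization constant $R_0$.}

\medskip

Put $\gamma:=d-\dim_{\rm A}(\Sigma)$ and $\delta(x):=\dist(x,\Sigma)$. A \emph{blow-up weight
function} is a continuous non-decreasing function $\Phi:[0,\infty)\to[1,\infty)$ with $\Phi(0)=1$
such that, for some $\beta\ge0$ and $C>1$,
\begin{equation}\label{e:Phi}
\Phi(r)\le C(r/s)^\beta\,\Phi(s),\qquad 0<s\le r.
\end{equation}
We write $\overline\beta$ for the infimum of such $\beta$. Let $J$ be a symmetric Borel function on
$F\times F$ subject to the following assumption.

\medskip

\noindent\As\ There are a blow-up weight function $\Phi$ with $\overline\beta<\gamma\wedge\alpha$
and constants $A_0\in(0,\infty]$ and $C_1>1$ such that, with
\[
\Theta(r,a,b):=\Phi\bigg(\frac{(r\wedge A_0)^2}{(a\wedge A_0)(b\wedge A_0)}\bigg),
\]
we have
\[
C_1^{-1}\,\frac{\Theta(|x-y|,\delta(x),\delta(y))}{|x-y|^{d+\alpha}}\le J(x,y)\le
C_1\,\frac{\Theta(|x-y|,\delta(x),\delta(y))}{|x-y|^{d+\alpha}},\qquad x,y\in F.
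\]

Define
\begin{equation}\label{e:form}
\sE(f,g):=\frac12\int_{F\times F}(f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy.
\end{equation}
This form is finite on the space ${\rm Lip}_c(F)$ of compactly supported Lipschitz functions (see
Section \ref{s:form}). Let $\sF$ be the closure of ${\rm Lip}_c(F)$ for the norm
$(\sE(f,f)+\|f\|_{L^2(F)}^2)^{1/2}$. The result to be proved is the following.

\begin{thm}[{\cite[Theorem 1.2]{CKSV25}}]\label{t:main}
Under \As, the Dirichlet form $(\sE,\sF)$ has a heat kernel $p(t,x,y)$ which is jointly continuous
on $(0,\infty)\times F\times F$. For each $T\in(0,\infty)$ there is $C\ge1$ such that
\[
C^{-1}\wt p(t,x,y)\le p(t,x,y)\le C\,\wt p(t,x,y),\qquad 0<t<T\vee R_0^\alpha,\quad x,y\in F,
\]
where
\[
\wt p(t,x,y):=t^{-d/\alpha}\wedge\bigg(\frac{t}{|x-y|^{d+\alpha}}\,
\Theta\big(|x-y|,\,\delta(x)\vee t^{1/\alpha},\,\delta(y)\vee t^{1/\alpha}\big)\bigg).
\]
\end{thm}

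\begin{remark}
(i) The hypothesis $\dim_{\rm A}(\Sigma)<d$, listed in \cite{CKSV25} for unbounded $F$, is
contained in \As, since $\gamma>\overline\beta\ge0$.

(ii) The case $\Phi\equiv1$ is the estimate of \cite{CK03} on $F$. We do not use that result, so
it is reproved here.
\end{remark}

The paper is organized as follows. In Section \ref{s:prelim}, we reduce the problem to $t=1$ by
scaling. We then show that a kernel $h\asymp\wt p(1,\cdot,\cdot)$ defines an integral operator $H$
with $H^2\le KH$. Consequently, an inequality $Y\le g+\theta HY$ with small $\theta$ implies
$Y\le g+Hg$.

In Section \ref{s:form}, we prove the key estimate, Proposition \ref{p:energy}. It says that the
weighted space-time $L^q$ norm $Y(x)$ of a solution on the unit ball around $x$ satisfies an
inequality of exactly this type. The blow-up of $J$ at scales above $1$ is already contained in
$h$. At scales below $1$ it is controlled by a Hardy inequality, which also supplies the small
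factor $\theta$ because $\overline\beta<\alpha$.

Section \ref{s:hke} contains the heat kernel estimates. For $q$ close to $1$, the norm $Y$ remains
bounded as the initial function tends to a point mass. This gives the sharp $L^1\to L^q$ bound
between any two unit balls, and interpolation turns it into the pointwise upper bound. The lower
bound follows from a differential inequality for the geometric mean of a solution on a unit ball.
Continuity is proved last.

Several ingredients are adapted from earlier work. The geometric Lemma \ref{l:geom} and the Hardy
inequality \eqref{e:Hardy} are versions of results in \cite[Sections 2 and 3]{CKSV25}; we prove
them directly. The derivation of Nash's inequality by averaging is classical \cite{BCLS95}. Local
energy estimates with a tail term are standard for nonlocal equations \cite{DKP16,FK13,KW24}.
Summing a Neumann series by means of a convolution inequality is familiar from \cite{BJ07,Ja90},
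and composing $L^r\to L^s$ bounds between balls from \cite{AM07}. The use of $\int\log u$ and the
passage from lower bounds to continuity are due to Nash \cite{Na58}; see also \cite{FS86} and, for
jump forms, \cite{BBCK09}. Identity \eqref{e:Picone} is the one behind the ground state
representation of \cite{FLS08}. Closest in spirit are \cite{KW24,LW24}, where, for kernels
comparable to $|x-y|^{-d-\alpha}$, solutions are bounded above and below by their integrals against
$(1+|x|)^{-d-\alpha}$. In \cite{LW24} the heat kernel upper bound is an input. What we add is that
the energy estimates on all unit balls, taken together and with $q$ close to $1$, already yield
the sharp upper bound, even when $J$ blows up.

Finally, we fix some notation. Lebesgue measure is $m_d$, and $B_F(x,r):=B(x,r)\cap F$, with balls
open. We abbreviate $B_x:=B_F(x,1)$ and $LB_x:=B_F(x,L)$. The norm of $L^r(F)$ is $\|\cdot\|_r$,
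and $(f,g):=\int_Ffg\,dz$. We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if
$A\lesssim B\lesssim A$. The positive constants $c_1,c_2,\dots$ are local to each proof.

\section{Preliminary results}\label{s:prelim}

{\it From now on we assume \As, fix $\beta\in(\overline\beta,\gamma\wedge\alpha)$ and
$T\in(0,\infty)$, and put $R:=T^{1/\alpha}\vee R_0$.}

\medskip

Note that \eqref{e:Phi} holds with this $\beta$, and that $2\beta<d+\alpha$.

\subsection{Geometric estimates and scaling}\label{ss:scaling}

For $r>0$, let
\[
w_r(z):=\big(1\vee (r/\delta(z))\big)^\beta .
\]
The geometric assumptions enter only through the next lemma.

\begin{lem}\label{l:geom}
There exists $C_2\ge1$ such that for all $x\in F$,
\begin{align}
m_d(B_F(x,r))&\ge C_2^{-1}r^d,\qquad 0<r<R,\label{e:vol}\\
\int_{B(x,r)}w_r\,dz&\le C_2r^d,\qquad r>0.\label{e:Aikawa}
\end{align}
In particular, $\delta>0$ a.e.
\end{lem}

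\begin{proof}
For $r<R_0$, choose $x'\in D\cap B(x,r/2)$. Then $B(x',r/2)\cap D\subset B_F(x,r)$ contains a ball
of radius $\kappa r/2$. If $R_0\le r<R$, then $R<\infty$, and we use
$B_F(x,r)\supset B_F(x,R_0/2)$. This proves \eqref{e:vol}.

Fix $\beta'\in(\beta,\gamma)$. For $Q\in\Sigma$ and $0<s\le r<\diam(\Sigma)$, the set
$\Sigma\cap B(Q,r)$ is covered by at most $c_1(r/s)^{d-\beta'}$ balls of radius $s$. After
enlarging $c_1$, this holds for all $r\ge s$. Indeed, a bounded $\Sigma$ is either a point or is
covered by finitely many balls of radius $\diam(\Sigma)/2$ centered in $\Sigma$.

Now let $0<s\le r$ and $E_s:=\{z\in B(x,r):\delta(z)<s\}$. If $E_s\ne\emptyset$, there is
$Q\in\Sigma\cap B(x,2r)$, and $E_s$ lies within distance $s$ of $\Sigma\cap B(Q,4r)$. Hence
$m_d(E_s)\lesssim r^d(s/r)^{\beta'}$. Thus $\delta>0$ a.e., and
\[
\int_{B(x,r)}w_r\,dz\le m_d(B(x,r))+\sum_{k\ge0}2^{(k+1)\beta}m_d(E_{2^{-k}r})\lesssim r^d.
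\qedhere
\]
\end{proof}

Let $(P_t)_{t\ge0}$ be the semigroup of $(\sE,\sF)$. For $t=\rho^\alpha>0$, define
\[
h_t(x,y):=\frac{t\,\Theta\big(|x-y|\vee\rho,\,\delta(x)\vee\rho,\,\delta(y)\vee\rho\big)}
{(|x-y|\vee\rho)^{d+\alpha}},\qquad H_tf(x):=\int_Fh_t(x,y)f(y)\,dy.
\]
We will show that $P_tf\asymp H_tf$ for $f\ge0$ and $t<R^\alpha$.

Given $\rho\in(0,R)$, replace $F$, $\Sigma$, $A_0$ and $J$ by $\rho^{-1}F$, $\rho^{-1}\Sigma$,
$\rho^{-1}A_0$ and $\rho^{d+\alpha}J(\rho\,\cdot,\rho\,\cdot)$. The new data satisfy \As\ with the
same $\Phi$ and $C_1$. They satisfy \eqref{e:vol} for $r\le1$ and \eqref{e:Aikawa} for all $r$,
with the same $C_2$. The map $f\mapsto f(\rho\,\cdot)$ multiplies the energy by $\rho^{\alpha-d}$
and $\|f\|_2^2$ by $\rho^{-d}$, and it carries $P_{\rho^\alpha}$ and $H_{\rho^\alpha}$ to the
operators $P_1$ and $H_1$ of the new data. It is therefore enough to work at unit scale.

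\medskip

{\it Until Subsection \ref{ss:proof}, we assume that \eqref{e:vol} holds for all $r\in(0,1]$.
Unless stated otherwise, constants depend only on $d,\alpha,\beta,\Phi,C_1$ and $C_2$. In
particular, they do not depend on $A_0$ or on the scale $\rho$. We write $h:=h_1$, $H:=H_1$ and
$w:=w_1$.}

\medskip

We will often split a function into pieces supported in unit balls by means of
\begin{equation}\label{e:split}
\int_F\1_{B_y}(z)\,dy=m_d(B_z)\asymp1,\qquad z\in F.
\end{equation}

\subsection{Elementary estimates for the kernels $h$ and $J$}

Since $(r'\wedge A_0)/(r\wedge A_0)\le1\vee(r'/r)$, the monotonicity of $\Phi$ and \eqref{e:Phi}
give, for all positive arguments,
\begin{equation}\label{e:Theta1}
\Theta(r',a',b')\lesssim\Theta(r,a,b)\Big(1\vee\frac{r'}{r}\Big)^{2\beta}
\Big(1\vee\frac{a}{a'}\Big)^{\beta}\Big(1\vee\frac{b}{b'}\Big)^{\beta}.
\end{equation}
As $\Theta(r,r,r)=\Phi(1)$, we have in particular
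\begin{equation}\label{e:Theta2}
1\le\Theta(r,a,b)\lesssim\Big(1\vee\frac ra\Big)^\beta\Big(1\vee\frac rb\Big)^\beta.
\end{equation}

\begin{lem}\label{l:h}
{\rm(i)} For all $x,y\in F$, we have $(|x-y|\vee1)^{-d-\alpha}\le h(x,y)\lesssim1$. If
$|x-x'|\vee|y-y'|\le L$, then $h(x',y')\asymp h(x,y)$, with constants depending also on $L$.

{\rm(ii)} For a.e.\ $(x,y)$, we have $h(x,y)\lesssim J(x,y)$ and, if $|x-y|\ge1$, also
$J(x,y)\lesssim h(x,y)w(x)w(y)$.

{\rm(iii)} For a.e.\ $x\in F$, we have $\int_F(1\wedge|x-y|^2)J(x,y)\,dy\lesssim w(x)$.
\end{lem}

\begin{proof}
(i) The bounds follow from \eqref{e:Theta2} and $2\beta<d+\alpha$. Passing from $(x,y)$ to
$(x',y')$ changes each of $|x-y|\vee1$, $\delta(x)\vee1$ and $\delta(y)\vee1$ by a factor of at
most $1+2L$, so \eqref{e:Theta1} applies.

(ii) If $|x-y|<1$, then $h(x,y)\lesssim1\lesssim J(x,y)$. If $|x-y|\ge1$, the first bound follows
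from the monotonicity of $\Phi$, and the second from \eqref{e:Theta1}.

(iii) If $r/2\le|x-y|<r$, then $J(x,y)\lesssim r^{-d-\alpha}w_r(x)w_r(y)$ by \eqref{e:Theta2}.
By \eqref{e:Aikawa} and $w_r\le(1\vee r)^\beta w$, this annulus contributes at most
$c_1(1\wedge r^2)r^{-\alpha}(1\vee r)^\beta w(x)$. Sum over $r=2^k$, $k\in\mathbb Z$, using
$\beta<\alpha<2$.
\end{proof}

\begin{lem}\label{l:conv}
There exists $K\ge1$ such that for all $x,y\in F$ and $L\ge1$,
\[
\int_Fh(x,z)\,dz\le K,\qquad \int_{F\setminus LB_x}h(x,z)\,dz\le KL^{\beta-\alpha},\qquad
\int_Fh(x,z)h(z,y)\,dz\le Kh(x,y).
\]
\end{lem}

\begin{proof}
For $x,z\in F$, put $r:=|x-z|\vee1$, $a:=\delta(x)\vee1$, $b:=\delta(z)\vee1$ and
\[
\wh h(x,z):=h(x,z)\,(1\vee (a/b))^\beta\ge h(x,z).
\]
Since $a\le b+r$ and $a,b,r\ge1$, we have $1\vee(a/b)\le a\wedge(2r)$. Hence
$(1\vee(r/a))(1\vee(a/b))\le2r$, and \eqref{e:Theta2} yields
$\wh h(x,z)\lesssim r^{-d-\alpha+\beta}w_r(z)$. Applying \eqref{e:Aikawa} on $B_x$ and on dyadic
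annuli, we get
\begin{equation}\label{e:hhat}
\int_F\wh h(x,z)\,dz\lesssim1,\qquad\int_{F\setminus LB_x}\wh h(x,z)\,dz\lesssim L^{\beta-\alpha}.
\end{equation}
This gives the first two claims. If $|z-y|\ge|x-y|/2$, then \eqref{e:Theta1} and $2\beta<d+\alpha$
show that $h(z,y)\lesssim h(x,y)(1\vee(a/b))^\beta$. Otherwise $|z-x|\ge|x-y|/2$, and we exchange
$x$ and $y$. In both cases
\[
h(x,z)h(z,y)\lesssim h(x,y)\big(\wh h(x,z)+\wh h(y,z)\big),
\]
and the third claim follows from \eqref{e:hhat}.
\end{proof}

\begin{cor}\label{c:absorb}
If $Y$ and $g$ are bounded non-negative Borel functions on $F$ with $Y\le g+(2K)^{-1}HY$, then
$Y\le g+Hg$.
\end{cor}

\begin{proof}
Iteration gives $Y\le g+\sum_{j=1}^{n-1}(2K)^{-j}H^jg+2^{-n}\sup Y$, and $H^jg\le K^{j-1}Hg$.
Let $n\to\infty$.
\end{proof}

\section{Analysis of the Dirichlet form}\label{s:form}

By Lemma \ref{l:h}(iii) and \eqref{e:Aikawa}, $\sE$ is finite on ${\rm Lip}_c(F)$. We use the
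following standard facts; see \cite[Chapter 1]{FOT11}. The pair $(\sE,\sF)$ is a Dirichlet form,
given by \eqref{e:form} on all of $\sF$. The space $\sF\cap L^\infty$ is an algebra, and it is
stable under Lipschitz maps vanishing at $0$. The operators $P_t$ are symmetric, preserve
positivity, and contract every $L^r$; they are extended to $L^\infty$ by monotone convergence.
For $f\in L^2$, the map $t\mapsto P_tf\in L^2$ is continuous on $[0,\infty)$ and $C^1$ on
$(0,\infty)$. For $t>0$ and $g\in\sF$, we have $P_tf\in\sF$ and $(\partial_tP_tf,g)=-\sE(P_tf,g)$.

By a \emph{solution} we mean a function $u_t=c+P_tf$, where $c\ge0$ is a constant,
$f\in L^2\cap L^\infty$ and $c+f\ge0$. Solutions are bounded and non-negative. Suppose that
$\inf u>0$, that $\Psi$ is smooth on $(0,\infty)$ and that $\vp\in{\rm Lip}_c(F)$. Then the facts
above show that $\vp\Psi(u_t)$ and $\vp^2\Psi'(u_t)$ belong to $\sF$ for $t>0$, and that
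\begin{equation}\label{e:chain}
\frac{d}{dt}\int_F\vp^2\Psi(u_t)\,dz=-\sE\big(u_t,\vp^2\Psi'(u_t)\big),\qquad t>0.
\end{equation}
The integral on the left is continuous up to $t=0$. We will only use the cutoff functions
\[
\vp_x(z):=1\wedge(2-|z-x|)_+,\qquad x\in F.
\]

\subsection{Hardy-type and Nash-type inequalities}

\begin{prop}\label{p:Hardy}
For all $f\in\sF$ and $r\in(0,1]$,
\begin{align}
\int_Ff^2w\,dz&\lesssim r^{\alpha-\beta}\sE(f,f)+r^{-\beta}\|f\|_2^2,\label{e:Hardy}\\
\|f\|_2^2&\lesssim r^\alpha\sE(f,f)+r^{-d}\|f\|_1^2.\label{e:Nash}
\end{align}
\end{prop}

\begin{proof}
Let $f_r(x)$ be the mean of $f$ over $B_F(x,r)$, and let
$\Gamma(z):=\int_F(f(z)-f(y))^2J(z,y)\,dy$, so that $\int_F\Gamma\,dz=2\sE(f,f)$. Since
$J(z,y)\gtrsim r^{-d-\alpha}$ for $|z-y|\le2r$, Jensen's inequality and \eqref{e:vol} give
\[
f_r(x)^2\lesssim r^{-d}\int_{B_F(x,r)}f^2\,dz,\qquad
(f_r(x)-f_{r/2}(x))^2\lesssim r^{\alpha-d}\int_{B_F(x,r)}\Gamma\,dz.
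\]
As $w\le r^{-\beta}w_r$, we have $\int_{B(z,r)}w\,dx\lesssim r^{d-\beta}$ by \eqref{e:Aikawa}.
Thus, by Fubini's theorem,
\[
\int_Ff_r^2\,w\,dx\lesssim r^{-\beta}\|f\|_2^2,\qquad
\int_F(f_r-f_{r/2})^2w\,dx\lesssim r^{\alpha-\beta}\sE(f,f).
\]
By Lebesgue's differentiation theorem, $f=f_r+\sum_{k\ge0}(f_{2^{-k-1}r}-f_{2^{-k}r})$ a.e.\ on
$F$. Since $\beta<\alpha$, the triangle inequality in $L^2(w\,dx)$ gives \eqref{e:Hardy}.

Jensen's inequality also gives $(f-f_r)^2\lesssim r^\alpha\Gamma$. Together with
$\|f_r\|_2^2\le\|f_r\|_\infty\|f_r\|_1\lesssim r^{-d}\|f\|_1^2$, this proves \eqref{e:Nash}.
\end{proof}

\begin{cor}\label{c:ultra}
For all $q\in[1,2]$, $t\in(0,1]$ and $f\in L^1$, we have
$\|P_tf\|_q^q\lesssim t^{-d(q-1)/\alpha}\|f\|_1^q$.
\end{cor}

\begin{proof}
We may assume that $f\in L^2$ and $\|f\|_1=1$. Then
$N:=\sup_{0<t\le1}t^{d/\alpha}\|P_tf\|_2^2$ is finite. By the spectral theorem,
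$\sE(P_tf,P_tf)\le t^{-1}\|P_{t/2}f\|_2^2$. Applying \eqref{e:Nash} to $P_tf$ with
$r=\eps t^{1/\alpha}$, we get $N\le c_1\eps^\alpha N+c_1\eps^{-d}$ for all $\eps\in(0,1]$. Hence
$N\lesssim1$. Finally, $\|P_tf\|_q^q\le\|P_tf\|_1^{2-q}\|P_tf\|_2^{2(q-1)}$.
\end{proof}

\subsection{A local energy estimate}

For the rest of the paper, let
\begin{equation}\label{e:q}
q:=1+\frac{\alpha-\beta}{2d}\in(1,2),\qquad\lambda:=\frac{\alpha-\beta}{\alpha q}>0.
\end{equation}

\begin{lem}\label{l:alg}
For all $a,b>0$ and $\xi,\zeta\ge0$,
\[
(a-b)(\xi^2a^{q-1}-\zeta^2b^{q-1})\ge\frac{q-1}{4}\big(\xi a^{q/2}-\zeta b^{q/2}\big)^2
-\frac{3}{q-1}(\xi-\zeta)^2(a\vee b)^q.
\]
\end{lem}

\begin{proof}
By symmetry, assume $a\ge b$. Put $m:=\xi\vee\zeta$, $X:=ma^{q/2-1}(a-b)$ and
$Z:=|\xi-\zeta|a^{q/2}$. Considering the cases $m=\xi$ and $m=\zeta$, we see that
\[
\xi^2a^{q-1}-\zeta^2b^{q-1}\ge m^2(a^{q-1}-b^{q-1})-2m|\xi-\zeta|a^{q-1}.
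\]
Since $a^{q-1}-b^{q-1}\ge(q-1)a^{q-2}(a-b)$, the left-hand side in the lemma is at least
\[
(q-1)X^2-2XZ\ge\frac{q-1}2X^2-\frac{2}{q-1}Z^2.
\]
On the other hand, $b^{q/2}\ge a^{q/2-1}b$ gives $|\xi a^{q/2}-\zeta b^{q/2}|\le X+Z$. Hence
$X^2\ge\frac12(\xi a^{q/2}-\zeta b^{q/2})^2-Z^2$, and the claim follows.
\end{proof}

For a solution $u$, a time $\tau\in(0,1]$ and $x\in F$, define
\begin{equation}\label{e:UY}
U(x):=\|u_0\|_{L^q(2B_x)},\qquad Y(x):=\bigg(\int_0^\tau\!\!\int_{B_x}u_t^q\,w\,dz\,dt\bigg)^{1/q}.
\end{equation}
Both are bounded Borel functions on $F$, by \eqref{e:Aikawa} and the boundedness of $u$.

\begin{prop}\label{p:energy}
There exists $C_3>0$ such that for every solution $u$, $\tau\in(0,1]$ and $x\in F$,
\[
\|u_\tau\|_{L^q(B_x)}+\tau^{-\lambda}Y(x)\le C_3\big(U(x)+HY(x)\big).
\]
\end{prop}

\begin{proof}
Replacing $u$ by $u+\eps$ and letting $\eps\to0$, we may assume that $\inf u>0$. Put
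$\vp:=\vp_x$, $g_t:=\vp u_t^{q/2}$ and $d\mu:=w\,dz$. By \eqref{e:Aikawa}, $\mu(3B_y)\lesssim1$
for all $y\in F$.

We bound the integrand of $\sE(u_t,\vp^2u_t^{q-1})$ from below at each pair $(z,z')$. If
$z,z'\in3B_x$, we use Lemma \ref{l:alg}. If $z\in2B_x$ and $z'\notin3B_x$, then $\vp(z')=0$,
$|z-z'|\ge1$ and
\[
(u_t(z)-u_t(z'))\,\vp(z)^2u_t(z)^{q-1}\ge(g_t(z)-g_t(z'))^2-u_t(z)^{q-1}u_t(z').
\]
The same holds with $z$ and $z'$ exchanged. For all other pairs, $\vp(z)=\vp(z')=0$. Therefore
\begin{equation}\label{e:Cacc}
\sE(u_t,\vp^2u_t^{q-1})\ge\frac{q-1}{4}\,\sE(g_t,g_t)-c_1I_t,
\end{equation}
where, by Lemma \ref{l:h},
\begin{align*}
I_t&:=\int_{3B_x}u_t(z)^q\int_F(1\wedge|z-z'|^2)J(z,z')\,dz'dz
+\int_{2B_x}\int_{F\setminus3B_x}u_t(z)^{q-1}u_t(z')J(z,z')\,dz'dz\\
&\lesssim\int_{3B_x}u_t^q\,d\mu+\int_{3B_x}u_t^{q-1}\,d\mu\int_Fh(x,z')u_t(z')\,\mu(dz').
\end{align*}
Let $v_t(y):=\|u_t\|_{L^q(B_y,\mu)}$. Using \eqref{e:split} and Lemma \ref{l:h}(i), together with
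Minkowski's inequality in the first line below and H\"older's inequality in the second, we get
\begin{align*}
\|u_t\|_{L^q(3B_x,\mu)}&\lesssim\int_{4B_x}v_t(y)\,dy\lesssim Hv_t(x),\\
\int_Fh(x,z')u_t(z')\,\mu(dz')&\lesssim\int_Fh(x,y)\int_{B_y}u_t\,d\mu\,dy\lesssim Hv_t(x).
\end{align*}
Since $\int_{3B_x}u_t^{q-1}d\mu\lesssim\|u_t\|_{L^q(3B_x,\mu)}^{q-1}$, it follows that
$I_t\lesssim(Hv_t(x))^q$. Minkowski's inequality in $L^q(0,\tau)$ now gives
$\int_0^\tau I_t\,dt\lesssim(HY(x))^q$. Integrating \eqref{e:chain} with $\Psi(s)=s^q$ and using
\eqref{e:Cacc}, we arrive at
\[
\sup_{0\le t\le\tau}\|g_t\|_2^2+\int_0^\tau\sE(g_t,g_t)\,dt\lesssim U(x)^q+(HY(x))^q.
\]
This bounds $\|u_\tau\|_{L^q(B_x)}^q\le\|g_\tau\|_2^2$. It also bounds $\tau^{-\lambda q}Y(x)^q$,
because \eqref{e:Hardy} with $r=\tau^{1/\alpha}$ yields
\[
Y(x)^q\le\int_0^\tau\!\!\int_Fg_t^2\,w\,dz\,dt\lesssim\tau^{1-\beta/\alpha}
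\bigg(\int_0^\tau\sE(g_t,g_t)\,dt+\sup_{0\le t\le\tau}\|g_t\|_2^2\bigg).\qedhere
\]
\end{proof}

Fix $\tau_0\in(0,1]$ with $C_3\tau_0^\lambda\le(2K)^{-1}$. By Proposition \ref{p:energy} and
Corollary \ref{c:absorb}, every solution satisfies
\begin{equation}\label{e:YU}
Y\le C_3\tau^\lambda(U+HU),\qquad0<\tau\le\tau_0.
\end{equation}

\begin{cor}\label{c:cons}
$P_t1=1$ a.e.\ for all $t>0$.
\end{cor}

\begin{proof}
Let $\tau\le\tau_0$, and let $U_n$ be the function $U$ for the solution $1-P_t\1_{B_F(0,n)}$. By
Proposition \ref{p:energy}, \eqref{e:YU} and Lemma \ref{l:conv},
\[
\|1-P_\tau1\|_{L^q(B_x)}\le\|1-P_\tau\1_{B_F(0,n)}\|_{L^q(B_x)}\lesssim U_n(x)+HU_n(x).
\]
The functions $U_n$ are uniformly bounded and tend to $0$ pointwise, so the right-hand side tends
to $0$. The semigroup property extends the result to all $t$.
\end{proof}

\section{Sharp heat kernel estimates}\label{s:hke}

\subsection{Upper estimate at unit scale}

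\begin{lem}\label{l:L1Lq}
For all $\tau\in(0,\tau_0]$, $x,y\in F$ and $f\in L^1$ vanishing outside $B_y$,
\[
\|P_\tau f\|_{L^q(B_x)}\lesssim\tau^{-d/\alpha}h(x,y)\|f\|_1.
\]
\end{lem}

\begin{proof}
We may assume that $f$ is bounded, $f\ge0$ and $\|f\|_1=1$. Let $u_t:=P_tf$, with $U$ and $Y$ as in
\eqref{e:UY}. For $0<s\le\tau$, apply \eqref{e:YU} to the solution $t\mapsto u_{s+t}$ on the time
interval $(0,s)$. By Corollary \ref{c:ultra} and \eqref{e:q}, we get for all $x\in F$,
\[
\int_s^{2s}\!\!\int_{B_x}u_t^q\,w\,dz\,dt\lesssim s^{\lambda q}\|u_s\|_q^q
\lesssim s^{(\alpha-\beta-d(q-1))/\alpha}=s^{(\alpha-\beta)/(2\alpha)}.
\]
Summing over $s=2^{-k}\tau$, $k\ge1$, shows that $Y\lesssim1$. Thus $Y(x)\lesssim h(x,y)$ if
$|x-y|<3$. If $|x-y|\ge3$, then $U(x)=0$, and $Y(x)\le(2K)^{-1}HY(x)$ by Proposition
\ref{p:energy}. Hence
\[
Y\le c_1h(\cdot,y)+(2K)^{-1}HY\quad\text{on }F.
\]
By Corollary \ref{c:absorb} and Lemma \ref{l:conv}, we obtain $Y\lesssim h(\cdot,y)$, and then
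$HY\lesssim h(\cdot,y)$. The claim now follows from Proposition \ref{p:energy} if $|x-y|\ge3$, and
from Corollary \ref{c:ultra} if $|x-y|<3$.
\end{proof}

\begin{prop}\label{p:upper}
For all $t\in[1/4,1]$ and bounded Borel $f\ge0$, we have $P_tf\lesssim Hf$ a.e.
\end{prop}

\begin{proof}
Fix an integer $n\ge2$ with $n\ge1/\tau_0$ and $n/(n-1)\le q$. Put $\tau:=t/n\in[1/(4n),\tau_0]$,
and define $r_j\in[1,\infty]$ by $1/r_j=1-j/n$ for $0\le j\le n$.

Let $S_{x,y}g:=\1_{B_x}P_\tau(\1_{B_y}g)$. By Lemma \ref{l:L1Lq} and H\"older's inequality,
$S_{x,y}$ maps $L^1$ to $L^{n/(n-1)}$ with norm at most $c_1h(x,y)$. Being the adjoint of
$S_{y,x}$, it also maps $L^n$ to $L^\infty$ with the same bound. The Riesz--Thorin theorem, with
interpolation parameter $j/(n-1)$, gives
\[
\|S_{x,y}\|_{L^{r_j}\to L^{r_{j+1}}}\lesssim h(x,y),\qquad0\le j\le n-1.
\]
By \eqref{e:split} and Minkowski's inequality, it follows that for bounded $g\ge0$,
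\[
\|P_\tau g\|_{L^{r_{j+1}}(B_x)}\lesssim\int_Fh(x,y)\|g\|_{L^{r_j}(B_y)}\,dy.
\]
Apply this to $g=P_{j\tau}f$ for $j=0,\dots,n-1$, and use $H^n\le K^{n-1}H$. We get
\[
\|P_tf\|_{L^\infty(B_x)}\lesssim\int_Fh(x,y)\int_{B_y}f\,dz\,dy\lesssim\inf_{B_x}Hf,
\]
where the last step uses Lemma \ref{l:h}(i) and \eqref{e:split}.
\end{proof}

Combining this with Lemmas \ref{l:h}(i) and \ref{l:conv}, we obtain, for $x\in F$, $L\ge1$ and
$t\in[1/4,1]$,
\begin{equation}\label{e:tail}
P_t\1_{F\setminus LB_x}\le C_4L^{\beta-\alpha}\quad\text{a.e.\ on }B_x.
\end{equation}

\subsection{Lower estimate at unit scale}

\begin{prop}\label{p:lower}
For all bounded Borel $f\ge0$, we have $P_1f\gtrsim Hf$ a.e.
\end{prop}

\begin{proof}
Let $x,y\in F$, and let $f$ and $g$ be bounded probability densities vanishing outside $B_x$ and
$B_y$, respectively. It suffices to show that
\begin{equation}\label{e:lower}
(P_1f,g)\gtrsim h(x,y).
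\end{equation}
Indeed, splitting arbitrary bounded $f,g\ge0$ by \eqref{e:split} and using Lemma \ref{l:h}(i), we
then get $(P_1f,g)\gtrsim(Hf,g)$.

Let $\eps>0$, $u_t:=\eps+P_tf$ and $\vp:=\vp_y$. The constants below do not depend on $\eps$. Fix
$L\ge1$ with $C_4L^{\beta-\alpha}\le1/2$. For $t\in[1/4,1/2]$, Corollary \ref{c:cons} and
\eqref{e:tail} give $\int_{LB_x}P_tf\,dz=(f,1-P_t\1_{F\setminus LB_x})\ge1/2$. Hence, by Lemma
\ref{l:h}(i),
\begin{equation}\label{e:source}
Hu_t\gtrsim h(x,y)\quad\text{on }2B_y,\qquad t\in[1/4,1/2].
\end{equation}

Expanding the product shows that
\begin{equation}\label{e:Picone}
-(u_t(z)-u_t(z'))\bigg(\frac{\vp(z)^2}{u_t(z)}-\frac{\vp(z')^2}{u_t(z')}\bigg)
=W_t(z,z')-(\vp(z)-\vp(z'))^2,
\end{equation}
where
\[
W_t(z,z'):=\vp(z)^2\frac{u_t(z')}{u_t(z)}+\vp(z')^2\frac{u_t(z)}{u_t(z')}-2\vp(z)\vp(z')\ge0.
\]
Since $W_t\ge0$ and $J\gtrsim h$, \eqref{e:chain} with $\Psi=\log$ yields
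\begin{align*}
\frac d{dt}\int_F\vp^2\log u_t\,dz&\ge\frac{c_1}{2}\int_{F\times F}W_t\,h\,dz\,dz'-\sE(\vp,\vp)\\
&=c_1\int_F\vp^2\,\frac{Hu_t}{u_t}\,dz-c_1(\vp,H\vp)-\sE(\vp,\vp).
\end{align*}
Here $(\vp,H\vp)+\sE(\vp,\vp)\lesssim1$ by Lemma \ref{l:conv}, Lemma \ref{l:h}(iii) and
\eqref{e:Aikawa}, and $\|\vp\|_2\asymp1$ by \eqref{e:vol}. Let $\nu$ be the probability measure
$\|\vp\|_2^{-2}\vp^2\,dz$ on $F$, and let $G(t):=\int\log u_t\,d\nu$. By \eqref{e:source} and
Jensen's inequality,
\[
G'(t)\ge c_2h(x,y)\int u_t^{-1}\,d\nu-c_3\ge c_2h(x,y)e^{-G(t)}-c_3,\qquad t\in[1/4,1/2].
\]
Thus $(e^{G(t)+c_3t})'\ge c_2h(x,y)$ on this interval, and integration gives
\[
\exp\int\log(\eps+P_{1/2}f)\,d\nu=e^{G(1/2)}\ge c_4h(x,y).
\]
The same bound holds with $(g,y)$ in place of $(f,x)$, and $h(y,y)\ge1$. Multiplying the two bounds
and using Jensen's inequality again, we get
\[
\int(\eps+P_{1/2}f)(\eps+P_{1/2}g)\,d\nu\ge c_4^2\,h(x,y).
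\]
Let $\eps\to0$. Since $d\nu\lesssim dz$ and $(P_{1/2}f,P_{1/2}g)=(P_1f,g)$, this proves
\eqref{e:lower}.
\end{proof}

Write $\osc_Ef$ for the essential supremum minus the essential infimum of $f$ on $E$.

\begin{cor}\label{c:osc}
There exists $\eta\in(0,1)$ such that for all Borel $f:F\to[0,1]$, $x\in F$ and $L\ge1$,
\[
\osc_{B_x}P_1f\le(1-\eta)\osc_{LB_x}f+2C_4L^{\beta-\alpha}.
\]
\end{cor}

\begin{proof}
Let $m$ and $M$ be the essential infimum and supremum of $f$ on $LB_x$, and let $\overline f$ be
its mean over $B_x$. Then $f-m\ge(f-m)\1_{B_x}-\1_{F\setminus LB_x}$ a.e., and likewise for $M-f$.
Apply $P_1$. By Corollary \ref{c:cons}, Proposition \ref{p:lower} and \eqref{e:tail}, there is
$\eta\in(0,1)$ such that a.e.\ on $B_x$,
\[
P_1f-m\ge\eta(\overline f-m)-C_4L^{\beta-\alpha},\qquad
M-P_1f\ge\eta(M-\overline f)-C_4L^{\beta-\alpha}.
\]
Take essential infima over $B_x$ and add.
\end{proof}

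\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

We return to the original scale. By Subsection \ref{ss:scaling}, Propositions \ref{p:upper} and
\ref{p:lower} and Corollary \ref{c:osc} give, for all $\rho\in(0,R)$, Borel $f:F\to[0,1]$, $x\in F$
and $L\ge1$,
\begin{gather}
P_{\rho^\alpha}f\asymp H_{\rho^\alpha}f\quad\text{a.e.},\label{e:two-sided}\\
\osc_{B_F(x,\rho)}P_{\rho^\alpha}f\le(1-\eta)\osc_{B_F(x,L\rho)}f+2C_4L^{\beta-\alpha},
\label{e:osc}
\end{gather}
with constants independent of $\rho$. Moreover, by Corollary \ref{c:ultra}, duality and the
semigroup property, $P_t:L^2\to L^\infty$ is bounded for every $t>0$.

\smallskip

\emph{Step 1: equicontinuity.} Let $\omega(t,r)\in[0,1]$ be the supremum of $\osc_{B_F(x,r)}P_tf$
over all $x\in F$ and Borel $f:F\to[0,1]$, and let $\omega(t):=\lim_{r\downarrow0}\omega(t,r)$.
For $0<s<t$ and small $\rho$, write $P_tf=P_{\rho^\alpha}P_s(P_{t-s-\rho^\alpha}f)$. Then
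\eqref{e:osc} gives
\[
\omega(t,\rho)\le(1-\eta)\,\omega(s,L\rho)+2C_4L^{\beta-\alpha}.
\]
Letting $\rho\to0$ and then $L\to\infty$, we get $\omega(t)\le(1-\eta)\omega(s)$ whenever $0<s<t$.
Since arbitrarily many times can be inserted between $0$ and $t$, it follows that $\omega(t)=0$.

Consequently, for $f$ as above, the means of $P_tf$ over $B_F(x,r)$ converge as $r\to0$ for every
$x\in F$. The limit is a version of $P_tf$ satisfying $|P_tf(x)-P_tf(x')|\le\omega(t,r)$ for
$|x-x'|<r$. From now on we use continuous versions. Writing $P_t=P_{t/2}P_{t/2}$, we see that
$\{P_tf:\|f\|_2\le1\}$ is uniformly bounded and equicontinuous for each $t>0$.

\smallskip

\emph{Step 2: the heat kernel.} By Step 1 and the Riesz representation theorem, there are
$k_{t,x}\in L^2$ with $P_tf(x)=(k_{t,x},f)$ for all $f\in L^2$, and $x\mapsto k_{t,x}$ is
continuous in $L^2$. Since $k_{s+t,x}=P_sk_{t,x}$, the map $(t,x)\mapsto k_{t,x}$ is continuous on
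$(0,\infty)\times F$. Hence
\[
p(t,x,y):=(k_{t/2,x},k_{t/2,y})
\]
is symmetric and jointly continuous. It is the heat kernel of $(P_t)$, because $p(t,x,\cdot)$ is
the continuous version of $P_{t/2}k_{t/2,x}=k_{t,x}$.

\smallskip

\emph{Step 3: the estimates.} Let $0<t<R^\alpha=T\vee R_0^\alpha$. The kernels $p(t,\cdot,\cdot)$
and $h_t$ are continuous, and every ball in $F$ has positive measure. Therefore
\eqref{e:two-sided} implies that $p(t,x,y)\asymp h_t(x,y)$ for all $x,y\in F$.

It remains to compare $h_t$ with $\wt p$. By Lemma \ref{l:h}(i) and scaling,
$h_t\lesssim t^{-d/\alpha}$. If $|x-y|>t^{1/\alpha}$, then
$\wt p(t,x,y)=t^{-d/\alpha}\wedge h_t(x,y)\asymp h_t(x,y)$. If $|x-y|\le t^{1/\alpha}$, then
$\Phi\ge1$ gives $\wt p(t,x,y)=t^{-d/\alpha}\asymp h_t(x,y)$. This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AM07} P. Auscher and J. M. Martell.
Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part II: Off-diagonal
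estimates on spaces of homogeneous type. \emph{J. Evol. Equ.} {\bf 7} (2007), 265--316.

\bibitem{BCLS95} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste.
Sobolev inequalities in disguise. \emph{Indiana Univ. Math. J.} {\bf 44} (1995), 1033--1074.

\bibitem{BBCK09} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann.
Non-local Dirichlet forms and symmetric jump processes.
\emph{Trans. Amer. Math. Soc.} {\bf 361} (2009), 1963--1999.

\bibitem{BGK09} M. T. Barlow, A. Grigor'yan and T. Kumagai.
Heat kernel upper bounds for jump processes and the first exit time.
\emph{J. Reine Angew. Math.} {\bf 626} (2009), 135--157.

\bibitem{BL02} R. F. Bass and D. A. Levin.
Transition probabilities for symmetric jump processes.
\emph{Trans. Amer. Math. Soc.} {\bf 354} (2002), 2933--2953.

\bibitem{BJ07} K. Bogdan and T. Jakubowski.
Estimates of heat kernel of fractional Laplacian perturbed by gradient operators.
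\emph{Comm. Math. Phys.} {\bf 271} (2007), 179--198.

\bibitem{CK03} Z.-Q. Chen and T. Kumagai.
Heat kernel estimates for stable-like processes on $d$-sets.
\emph{Stochastic Process. Appl.} {\bf 108} (2003), 27--62.

\bibitem{CKW21} Z.-Q. Chen, T. Kumagai and J. Wang.
Stability of heat kernel estimates for symmetric non-local Dirichlet forms.
\emph{Mem. Amer. Math. Soc.} {\bf 271} (2021), no. 1330.

\bibitem{CK25} S. Cho and P. Kim.
Stability of H\"older regularity and weighted functional inequalities. Preprint, 2025.

\bibitem{CKSV25} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek.
Heat kernel estimates for Markov processes with blowing-up jump kernels.
arXiv preprint, December 2025.

\bibitem{CKSV26a} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek.
Markov processes with jump kernels blowing up at the boundary of $C^{1,\eta}$ open sets.
arXiv:2611.25564.

\bibitem{CKSV26b} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek.
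Dirichlet heat kernel estimates for Markov processes with jump kernels blowing up at the boundary.
arXiv:2611.30172.

\bibitem{DKP16} A. Di Castro, T. Kuusi and G. Palatucci.
Local behavior of fractional $p$-minimizers.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016), 1279--1299.

\bibitem{DV14} B. Dyda and A. V. V\"ah\"akangas.
A framework for fractional Hardy inequalities.
\emph{Ann. Acad. Sci. Fenn. Math.} {\bf 39} (2014), 675--689.

\bibitem{FS86} E. B. Fabes and D. W. Stroock.
A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash.
\emph{Arch. Rational Mech. Anal.} {\bf 96} (1986), 327--338.

\bibitem{FK13} M. Felsinger and M. Kassmann.
Local regularity for parabolic nonlocal operators.
\emph{Comm. Partial Differential Equations} {\bf 38} (2013), 1539--1573.

\bibitem{FLS08} R. L. Frank, E. H. Lieb and R. Seiringer.
Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators.
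\emph{J. Amer. Math. Soc.} {\bf 21} (2008), 925--950.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}. Second edition. De Gruyter, Berlin, 2011.

\bibitem{Ja90} S. Jaffard.
Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques
applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 7} (1990), 461--476.

\bibitem{KW23} M. Kassmann and M. Weidner.
Upper heat kernel estimates for nonlocal operators via Aronson's method.
\emph{Calc. Var. Partial Differential Equations} {\bf 62} (2023), Paper No. 68.

\bibitem{KW24} M. Kassmann and M. Weidner.
The parabolic Harnack inequality for nonlocal equations. \emph{Duke Math. J.} {\bf 173} (2024).

\bibitem{LW24} N. Liao and M. Weidner.
Time-insensitive nonlocal parabolic Harnack estimates. arXiv:2409.20097.

\bibitem{Mu26} M. Murugan.
A simplified characterization of stable-like heat kernel estimates. arXiv:2602.06388.

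\bibitem{Na58} J. Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.} {\bf 80} (1958), 931--954.

\end{thebibliography}

\end{document}
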